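\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exa}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[The wind-tree billiard in a fixed direction]
{Ergodicity of the wind-tree billiard in a fixed direction, beyond small obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


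\begin{abstract}
We consider the billiard among $\Z^2$-periodic $a\times b$ rectangles, in a fixed direction not parallel to the axes. For a rational direction $(p,q)$ and irrational $a/b$, Conze and Gutkin showed that the conservative part of the flow has finitely many ergodic components if $qa+pb\le1$. We treat the remaining range: $qa+pb>1$ in rational directions, and all sizes in irrational directions. In this range the flow is ergodic for a residual set of $(a,b)$. For almost every $(a,b)$ it is conservative, has no ergodic component of positive measure, and has diffusion exponent $2/3$. In particular, the bound $qa+pb\le 1$ is sharp. For quadratic parameters without saddle connections we give a necessary and sufficient condition for ergodicity, and we exhibit a table which is ergodic in the direction $\pi/4$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In the wind-tree model a particle moves among parallel rectangular obstacles, and its velocity takes only four values. The direction of motion is therefore a parameter of the system, just as the size of the obstacles is. In the periodic model of Hardy and Weber \cite{HaW}, an $a\times b$ rectangle is centered at each point of $\Z^2$. We call $(a,b)\in(0,1)^2$ a {\em table}.

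Conze and Gutkin \cite{CG} found the ergodic decomposition of the flow in the direction of a primitive integer vector $(p,q)$, $p,q\geq1$, when $a/b$ is irrational and the obstacles are {\em small}, meaning $qa+pb\le1$. The conservative part then consists of finitely many isomorphic ergodic components. On a given table, smallness holds for finitely many directions only, and for none if $a+b>1$.

Later work has mostly fixed the table and varied the direction. Rational tables were studied in \cite{HLT}. For every table and almost every direction the flow is recurrent (Avila and Hubert \cite{AH}), has diffusion exponent $2/3$ (Delecroix, Hubert and Leli\`evre \cite{DHL}), and is not ergodic (Fr\c{a}czek and Ulcigrai \cite{FU}; see also \cite{FH}). When the table gives a lattice surface, Pardo \cite{Pa} obtained a residual set of ergodic directions, building on \cite{HoW,HuW}. Generic nonperiodic configurations are treated in \cite{MT}. The theorems on periodic tables allow an exceptional set of directions, so they give no information about a direction prescribed in advance, such as $\pi/4$.

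\medskip

Here we fix an arbitrary direction, not parallel to the axes. If it is rational, we consider all tables whose obstacles are not small. If it is irrational, we consider all tables. We prove that a residual set of these tables is ergodic. Thus, for Baire generic tables, the finiteness of the ergodic decomposition requires neither small obstacles nor a rational direction. For instance, a generic table with $a+b>1$ is ergodic in all oblique rational directions at once.

For almost every one of these tables, however, the flow is conservative and all its ergodic components have measure zero. Hence the theorem of Conze and Gutkin fails almost everywhere as soon as $qa+pb$ exceeds $1$. See Theorem~\ref{main} and Corollary~\ref{sharp}.

We do not have a criterion of ergodicity for an arbitrary individual table. We obtain one when $a$, $b$ and the slope lie in a real quadratic field and there are no saddle connections: two associated matrices in $\SL(2,\Z)$ must both be nonhyperbolic. See Theorem~\ref{quad}. For example, the table
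$$
a=(\sqrt{37}-3)/4,\qquad b=(9-\sqrt{37})/4
$$
is ergodic in the direction $\pi/4$.

\medskip

Our starting point is that the tables on a segment $qa+pb=\mathrm{const}$ correspond to the directions on a single translation surface of genus two. Viewing a line of interval exchanges as a horocycle arc is an idea found in \cite{MW}; see \cite{FSU} for applications of genericity on curves to billiards. After this reduction, the statement on almost all tables follows from the theorem of Chaika and Eskin \cite{CE} by the methods of \cite{AH,DHL,FU}.

Generic ergodicity needs a different argument, since in an irrational direction these genus two surfaces are not square-tiled. As in \cite{CG,HuW}, we get essential values from almost closed orbits. The difficulty is to find arbitrarily long orbits of this kind with a fixed displacement, without changing the direction. We do this by twisting along two parallel cylinders, with the numbers of twists balanced so that the direction is preserved.

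Section~\ref{setting} contains the reduction and the tools. Section~\ref{large} contains the theorems and their proofs, except for two propositions on ergodicity, which are proved in section~\ref{ergodic}.

\section{The setting and preliminaries}\label{setting}

Fix a vector $(p,q)$ with $p,q>0$. If $q/p$ is rational, we take $p,q$ to be coprime integers and set $\ell_0=1$. Otherwise we take $p=1$ and set $\ell_0=0$. Let $\tT(a,b)$ be the billiard flow with velocities $(\pm p,\pm q)$ on the table $(a,b)$, endowed with Lebesgue measure. Set
$$
\ell=qa+pb,\qquad u=qa,\qquad \Omega=\{(a,b)\in(0,1)^2:\ell>\ell_0\}.
$$

\subsection{The billiard map}
Let $L(x,y)=qx-py$. We order $\Z^2$ coordinatewise.

\begin{lem}\label{basis}
Let $\ell_0<\ell<p+q$. There is a basis $e,e'\ge0$ of $\Z^2$ such that $\al=L(e)$ and $\be=-L(e')$ are positive and
$$\max(\al,\be)<\ell\le\al+\be.$$
\end{lem}
\begin{proof}
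Start with $e=(1,0)$, $e'=(0,1)$. As long as $\ell\le\max(\al,\be)$, replace $e$ by $e+e'$ if $\al>\be$, and $e'$ by $e+e'$ if $\al<\be$. The new value of $\al+\be$ is the old value of $\max(\al,\be)$. This is Euclid's algorithm. If continued, it would reach $\al=\be=1$ in the rational case and give $\al,\be\to0$ in the irrational case. Since $\ell>\ell_0$, the procedure stops.
\end{proof}

We call $\ell$, and the corresponding tables, {\em regular} if $\ell<\al+\be$. The other values of $\ell$ form a discrete subset of $(\ell_0,p+q)$, and they are integers in the rational case. The basis is constant between two consecutive ones.

Let $\tau_z$ be the translation by $z$. Set $r_1=\mathrm{diag}(-1,1)$, $r_2=\mathrm{diag}(1,-1)$ and $\rho=r_1r_2$. Let $K=\{1,r_1,r_2,\rho\}$ and $W=\Z^2\rtimes K$. Every vector leaving an obstacle is uniquely of the form $wv$, where $w\in W$ and $v$ is the vector $(p,q)$ based at a point of the top or right side of the obstacle at $0$. Let $t\in I=(-\ell/2,\ell/2)$ be the value of $L$ at this point. The billiard map $\BB$ thus acts on $I\times W$, preserving the product of Lebesgue and counting measures.

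Divide $I$, from left to right, into intervals $A,B,C$ of lengths
\begin{equation}\label{lengths}
\la=(\la_1,\la_2,\la_3)=(\ell-\be,\ \al+\be-\ell,\ \ell-\al).
\end{equation}
Let $S$ be the interval exchange reversing their order. Let $d(t)$ equal $e'$, $e+e'$, $e$ on $A$, $B$, $C$ respectively. Then $St=t-L(d(t))$.

\begin{lem}\label{map}
For a regular table in $\Omega$ we have
$$
\BB(t,w)=\begin{cases}
(St+u,\ w\tau_{d(t)}r_1)&\text{if } St+u<\ell/2,\\
(St+u-\ell,\ w\tau_{d(t)}r_2)&\text{if } St+u>\ell/2.
\end{cases}
$$
\end{lem}
\begin{proof}
The line $L=t$ meets the obstacle at $z$ iff $|t-L(z)|<\ell/2$. Since $a,b<1$, the centers of the obstacles that it meets increase along the line. It meets the obstacle at $d(t)$, because $St\in I$.

Suppose it meets the obstacle at $z=ie+je'\ge0$, $z\ne0$. Then $|i\al-j\be|<\ell\le\al+\be$, so $i,j$ do not have opposite signs, and hence $i,j\ge0$. If $i,j\ge1$, then $z\ge e+e'\ge d(t)$. If $j=0$, then $t>\al-\ell/2$, so $t\in C$ and $z\ge e=d(t)$. The case $i=0$ is symmetric. Thus the next obstacle is at $d(t)$, and the coordinate of the line relative to its center is $St$.

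The particle hits the left side if $St<\ell/2-u$, and the bottom side otherwise. The reflection $r_1$ takes the left side to the right side and adds $u$ to $L$. The reflection $r_2$ takes the bottom to the top and subtracts $\ell-u$.
\end{proof}

\subsection{The associated translation surfaces}\label{surf}
For $w\in W$ take a copy $Q_w$ of $\bar I\times[0,1]$. Glue the point $t$ of the top of $Q_w$ to the point $St$ of the bottom of $Q_{w\tau_{d(t)}r_1}$. Glue the right side of $Q_w$ to the left side of $Q_{w\rho}$. We obtain a translation surface $\tY(\la)$ with an action of $W$. The quotient $Y(\la)$ is an octagon with opposite sides identified. It lies in the stratum $\HH(2)$ and consists of one horizontal cylinder.

Let $\ga_A,\ga_B,\ga_C$ be the three values of $\tau_{d(t)}r_1$. Together with $\rho$ they generate $W$, so $\tY(\la)$ is connected. The monodromy around the cone point is
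$$(\ga_A\ga_B^{-1}\ga_C)\,\rho\,(\ga_A^{-1}\ga_B\ga_C^{-1})\,\rho=r_1\rho r_1\rho=1,$$
so the covering is unbranched.

Let $Y=Y(\la,u)$ and $\tY$ be the images of these surfaces under the shear $(x,y)\mapsto(x-uy,y)$. We write $\vp_t$ and $\psi_s$ for the vertical and horizontal flows. By Lemma~\ref{map}, the return map of $\vp_t$ to the tops of the $Q_w$ is $\BB$. The free flights of the billiard are bounded above and below. Hence $\tT(a,b)$ and the vertical flow on $\tY$ have the same invariant sets, recurrence properties and diffusion exponent. Note that {\em $\tY(\la)$ depends on the table only through $\ell$}.

Let $\xi,\eta\in H^1(Y,\R)$ be the classes of $dx,dy$; they are the period coordinates. On the basis formed by $A,B,C$ and the lateral side, $\xi$ takes the values $\la_1,\la_2,\la_3,-u$, and $\eta$ the values $0,0,0,1$. Define a linear form on $H^1(Y,\R)$ by
$$\Phi(\si)=\be\,\si(A+B)-\al\,\si(B+C).$$
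By \eqref{lengths}, $\Phi(\xi)=\Phi(\eta)=0$. Conversely:
\begin{equation}\label{chart}
\parbox{0.8\textwidth}{\em A surface near $Y$ with periods $(\xi',\eta)$ and $\Phi(\xi')=0$ is, up to a horizontal rescaling, the surface of a nearby table.}
\end{equation}

The surface $X=\tY/\Z^2$ is a $K$-cover of $Y$. Let $\chi_1,\chi_2:K\to\{\pm1\}$ be the diagonal entries; we also view them as characters of $\pi_1(Y)$. Let $E_i\subset H^1(X,\R)$ be the subspace where $K$ acts by $\chi_i$. It is the anti-invariant cohomology of the double cover $X_i=X/\ker\chi_i$ of $Y$, which has genus three. Hence $E_i$ is a rational symplectic plane.

The covering $\tY\to X$ is given by the {\em displacement}
$$h=(h_1,h_2):H_1(X,\Z)\to\Z^2,$$
which is onto. Since $K$ acts on $\Z^2$ by $(\chi_1,\chi_2)$, the class $h_i$ is a primitive integer vector of $E_i$. Our gluing rule makes sense for arbitrary $e,e'\in\Z^2$. It always gives the same $X$, and a pair of classes in $E_1\times E_2$.

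The {\em lifts} of a simple closed curve $c\subset Y$ are the components of its preimage in $X$. Borrowing a term from \cite{AH}, we call $c$ {\em good} if $\chi_1(c)=\chi_2(c)=-1$. The horizontal core curve of $Y(\la)$ is good.

\begin{lem}\label{good}
Let $c$ be good. Then $E_1\oplus E_2$ vanishes on the lifts of $c$. The square of the Dehn twist along $c$ lifts to a map of $X$ which commutes with $K$ and acts trivially on $E_1\oplus E_2$.
\end{lem}
\begin{proof}
Each lift covers $c$ twice and is invariant under $\rho$, which acts by $-1$ on $E_1\oplus E_2$. This proves the first claim. The required map is the product of the twists along the lifts; it fixes every class vanishing on them.
\end{proof}

\subsection{The Teichm\"uller flow}
Let $\HH$ be the connected component containing the $Y(\la)$ in the space of surfaces of $\HH(2)$ equipped with two characters $\chi_1,\chi_2$. It is a finite cover of $\HH(2)$. Set $g_t=\mathrm{diag}(e^t,e^{-t})$. The notation $g_{t_k}Y\to Y_\infty$ will mean convergence in $\HH$, with $t_k\to\infty$. There are then homeomorphisms $f_k:Y_\infty\to Y$ which respect the characters and make the convergence a convergence of marked surfaces. We denote their lifts $X_\infty\to X$ by $f_k$ too.

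We use three standard facts. If $g_{t_k}Y\to Y_\infty$, then the vertical flow is uniquely ergodic on every connected finite unbranched cover of $Y$ \cite{Ma}. In time $t$ the Hodge norm of a class changes by a factor at most $e^{t}$ \cite{Fo}. An $\SL(2,\R)$-orbit in $\HH(2)$ is either one of countably many Teichm\"uller curves, or is dense among the surfaces of the same area \cite{Mc}; in the latter case its lift to $\HH$ is dense in the same sense.

Let $\ga_T$ denote a vertical orbit segment of length $T$ in $X$, closed up by a path of bounded length.

\begin{prop}\label{typical}
For every $\la$ and almost every $u$, the surface $Y=Y(\la,u)$ has the following properties.

\noindent{\em 1.} Every point in the closure of $\SL(2,\R)Y$ in $\HH$ is a limit of a sequence $g_{t_k}Y$.

\noindent{\em 2.} Each $E_i$ contains a line $E_i^s$ with Lyapunov exponent $-2/3$. The classes in $E_i\setminus E_i^s$ have exponent $2/3$.

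\noindent{\em 3.} If $\si\in E_i^s$, then $\si(\ga_T)$ is uniformly bounded. If $\si\in E_i\setminus E_i^s$, then $\limsup\log|\si(\ga_T)|/\log T=2/3$ on every infinite forward orbit.
\end{prop}
\begin{proof}
By \cite[Theorems 1.1, 1.2]{CE}, which apply also on finite covers of strata, every translation surface is Birkhoff and Oseledets generic in almost every direction, for the affine measure on its orbit closure. The shear making $(u,1)$ vertical differs from a rotation by a lower triangular matrix, and this does not affect genericity. Claim 1 follows.

The exponents are computed as in \cite{DHL}. The surface $X_i$ is one horizontal cylinder, whose two boundaries carry six saddle connections in opposite cyclic orders. A half-turn of the cylinder gives an involution with eight regular fixed points, so $X_i\in\HH^{\rm hyp}(2,2)$. For every affine measure, the sum of the nonnegative exponents is $2$ on $\HH^{\rm hyp}(2,2)$ and $4/3$ on $\HH(2)$ \cite{EKZ,AMY}. The difference is the exponent of $E_i$.

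Claim 3 is \cite[Theorem 2]{DHL}. For a surface which is Birkhoff and Oseledets generic for an ergodic $g_t$-invariant measure, and lies in its support, that theorem says that $\si(\ga_T)$ is bounded if $\si$ has negative exponent, and has the stated growth with rate $\nu$ if $\si$ has exponent $\nu>0$.
\end{proof}

We call $Y$ {\em typical} if it has these three properties.

\begin{lem}\label{growth}
Let $Y$ be typical. Then $E_i^s$ contains no nonzero integer class. If $g_{t_k}Y\to Y_\infty$ and $E_i$ does not vanish on a closed curve $c\subset X_\infty$, then $h_i(f_kc)\neq0$ for all large $k$.
\end{lem}
\begin{proof}
Over a compact subset of $\HH$, the norms of nonzero integer classes are bounded below. This gives the first claim. Therefore the primitive vectors $f_k^*h_i$ tend to infinity. But the line in $E_i$ which annihilates $c$ contains only two primitive vectors.
\end{proof}

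\subsection{Periods and first integrals}
Let $\hat X\to X$ be a covering with a countable abelian deck group $\Lambda$. Adapting the terminology of \cite{CG}, we call $z\in\Lambda$ a {\em period} if it preserves every bounded $\vp$-invariant function on $\hat X$. We call it a {\em quasi-period} if there are times $T_k$, numbers $s_k\to0$, and sets $U_k\subset X$ of measure bounded below, such that $\vp_{T_k}x=z\psi_{s_k}x$ for all $x\in\hat X$ over $U_k$. The following lemma is standard.

\begin{lem}\label{period}
If $\vp$ is ergodic on $X$, then every quasi-period is a period.
\end{lem}
\begin{proof}
Let $F$ be bounded and invariant. Identify $X$ with a fundamental domain, write $\Lambda=\{z_1,z_2,\dots\}$, and set
$$\Delta(x)=\sum_j2^{-j}|F(z_jx)-F(zz_jx)|.$$
Over $U_k$ we have $F=F\circ z\circ\psi_{s_k}$, and the right side tends to $F\circ z$ in $L^1_{\rm loc}$. Hence $\int_{U_k}\Delta\to0$, and the set $\{\Delta=0\}$ has positive measure. This set is invariant, so it has full measure.
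\end{proof}

\begin{lem}\label{cyl}
Suppose that $g_{t_k}Y\to Y_\infty$ and that $X_\infty$ contains a vertical cylinder with core $c$. Set $T_k=\eta(f_kc)$ and $s_k=-\xi(f_kc)$. Then $T_k\to\infty$, $s_k\to0$, and there are sets $U_k\subset X$, whose measures tend to the area of the cylinder, such that
$$\vp_{T_k}x=\tau_{h(f_kc)}\psi_{s_k}x\quad\text{for all $x\in\tY$ over $U_k$.}$$
\end{lem}
\begin{proof}
The cylinder persists on $g_{t_k}X$. Its area and circumference converge, and the horizontal component $-e^{t_k}s_k$ of its core tends to $0$. Thus, outside a set of measure $o(1)$, its points make a full turn under the vertical flow without leaving it. Now apply $g_{-t_k}$.
\end{proof}

\begin{lem}\label{integral}
Suppose that $\vp$ is minimal on $X$, and that $\si(\ga_T)$ is uniformly bounded for the classes $\si$ of a line in $E_i$ containing no nonzero integer class. Then there are an irrational $\omega_i$ and a measurable invariant function $J_i:\tY\to\R/\Z$ such that $J_i\circ\tau_z=J_i+\omega_iz_i$.
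\end{lem}
\begin{proof}
We follow the argument of \cite{FU}. The line contains a class $\si=h_i'-\omega_ih_i$ with $h_i'$ integer and $\omega_i$ irrational. Let $R$ be the return map to a horizontal interval in $X$. Evaluation on return loops turns each class into a step function on this interval. The Birkhoff sums of $\si$ are bounded, so $\si=G\circ R-G$, where $-G$ is their upper limit. The function $G(x)+\omega_iz_i \bmod 1$ is then invariant under $(x,z)\mapsto(Rx,z+h(x))$.
\end{proof}

\section{The wind-tree model: Large obstacles}\label{large}

\subsection{Main result}

\begin{thm}\label{main}
Fix any direction $(p,q)$ with $p,q>0$.

\noindent{\em 1.} The flow $\tT(a,b)$ is ergodic for a residual set of $(a,b)\in\Omega$.

\noindent{\em 2.} Let $\ell>\ell_0$ be regular. For almost every table on the segment $qa+pb=\ell$, the flow $\tT(a,b)$ is conservative and has no ergodic component of positive measure. Moreover, the position $x(t)$ of the particle on any infinite forward orbit satisfies
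$$\limsup_{t\to\infty}\frac{\log|x(t)|}{\log t}=\frac23.$$

\noindent{\em 3.} For a dense set of $(a,b)\in\Omega$, every infinite forward orbit escapes with linear speed.
\end{thm}
\begin{proof}
1. Restrict to the regular tables, which form an open dense subset of $\Omega$. After rescaling $I$, the maps $\BB$ act on a fixed measure space. By Lemma~\ref{map}, for $G\in L^1$ the function $G\circ\BB\in L^1$ depends continuously on $(a,b)$. By the Hahn--Banach theorem, $\BB$ is ergodic iff the functions $G-G\circ\BB$ are dense among the integrable functions of integral zero. For a given $F$ and $\ep>0$, the existence of $G$ with $\|F-G+G\circ\BB\|_1<\ep$ is an open condition on $(a,b)$. Hence the ergodic regular tables form a $G_\delta$ set. It is dense by Proposition~\ref{dense} in section~\ref{generic}.

\medskip

\noindent 2. On the segment, $\la$ is constant and $u$ is a parameter. By Proposition~\ref{typical} we may assume that $Y$ is typical. Since $h_i\notin E_i^s$, claim 3 of that proposition gives the diffusion exponent.

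Let $Y_\infty$ be $Y(\la)$ rotated by $\pi/2$. It is a limit of a sequence $g_{t_k}Y$, and it consists of one vertical cylinder with a good core. By Lemmas~\ref{good} and~\ref{cyl}, we have $\vp_{T_k}=\psi_{s_k}$ on $\tY$ over sets of asymptotically full measure in $X$. Thus the measure of $D\setminus\vp_{T_k}D$ tends to $0$ for every $D\subset\tY$ of finite measure. Since $T_k\to\infty$, the flow is conservative.

Suppose that $D\subset\tY$ is an ergodic component of positive measure. The functions $J_1,J_2$ of Lemma~\ref{integral} are constant on $D$. Since $\omega_1,\omega_2$ are irrational, the translates $\tau_zD$ are pairwise disjoint. As $\vp$ is ergodic on $X$, the set $D$ is a fundamental domain for $\Z^2$. In particular it has finite measure.

The segments joining the interval $S(B)$ on the bottom of the rectangle to $B$ on its top form a cylinder in $Y(\la)$. Its monodromy is $\tau_{e+e'}r_1$, whose square is a nonzero vertical translation. So $E_2$ does not vanish on a lift $c$ of its core. Rotate $Y(\la)$ to make this cylinder vertical, and take the result as a new $Y_\infty$. By Lemma~\ref{growth}, $h(f_kc)\ne0$ for large $k$. By Lemma~\ref{cyl}, $\psi_{s_k}$ maps the part of $D$ over $U_k$ into a different translate of $D$. The measure of this part is bounded below. This is impossible, since $D$ has finite measure and $s_k\to0$.

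\medskip

\noindent 3. By Lemma~\ref{start} in section~\ref{generic}, for a dense set of tables $X$ is a union of vertical cylinders, all with nonzero displacement.
\end{proof}

\begin{cor}\label{sharp}
Let $(p,q)$ range over all pairs of coprime positive integers.

\noindent{\em 1.} For almost every table, the conservative part of the flow in direction $(p,q)$ has finitely many ergodic components if and only if $qa+pb\le1$.

\noindent{\em 2.} For a residual set of tables, it has finitely many ergodic components for every $(p,q)$, and the flow is ergodic whenever $qa+pb>1$.
\end{cor}
\begin{proof}
For $qa+pb\le1$ and irrational $a/b$, finiteness is the theorem of \cite{CG}. For $qa+pb>1$ apply Theorem~\ref{main} and Fubini's theorem. Then intersect over the countably many $(p,q)$.
\end{proof}

\subsection{Quadratic tables}
Let $(a,b)\in\Omega$ be regular, with $a,b,q/p$ in a real quadratic field. Suppose that $Y$ has no vertical saddle connection. The vertical flow on $Y$ is then a suspension of an exchange of four intervals satisfying Keane's condition. The lengths are periods of $\xi$, so they lie in the field. By \cite{BC} and \cite[Theorem 5.1]{DP}, the Rauzy induction of such an exchange is eventually periodic up to scale.

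By Veech's construction \cite{Ve}, there is therefore a translation structure with the same vertical measured foliation which admits an affine pseudo-Anosov map $\Psi$ with diagonal derivative. Passing to this structure only changes the time of the vertical flow. Replacing $\Psi$ by a power, we may assume that it lifts to $X$ and commutes with $K$. Let $M_i\in\SL(2,\Z)$ be its action on $E_i$.

\begin{thm}\label{quad}
Under these assumptions, $\tT(a,b)$ is ergodic if and only if $|\tr M_1|\le2$ and $|\tr M_2|\le2$. Otherwise it has infinitely many ergodic components.
\end{thm}
\begin{proof}
Let $|\tr M_i|>2$. The eigenlines of $M_i$ contain no nonzero integer class. By \cite[Theorem 2]{DHL}, applied to the measure on the closed Teichm\"uller geodesic, one of them satisfies the hypothesis of Lemma~\ref{integral}. The resulting first integral takes infinitely many essential values.

Let both traces lie in $[-2,2]$. Let $\Lambda$ be the quotient of $H_1(X,\Z)$ by the annihilator of $E_1\oplus E_2$. A power of $\Psi$ acts unipotently on $\Lambda$. By Proposition~\ref{unip} in section~\ref{self}, the flow on the $\Lambda$-cover is ergodic. The flow on $\tY$ is a factor of it.
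\end{proof}

\begin{exa}
Let $p=q=1$ and $a+b=3/2$. Then $\la=(\frac12,\frac12,\frac12)$. After a horizontal stretch, our flow is the flow in direction $(2a,1)$ on the cover of the three-square surface $Y_*=Y(1,1,1)$.

The direction $(3,2)$ permutes the six halves of $A,B,C$ by the cycle $0\to1\to2\to5\to4\to3\to0$. Thus $Y_*$ is a single cylinder in this direction, with period vector $(9,6)$. Its core crosses the top six times and the lateral side three times, so it is good.

Label the direction $(v_1,v_2)$ by $x=2v_1/v_2-3$. The squares of the affine twists in the directions $(1,0)$ and $(3,2)$ act by $x\mapsto x\pm12$ and $1/x\mapsto1/x\pm12$. The number $x=\sqrt{37}-6$ satisfies $1/x=x+12$. Hence it is fixed by the hyperbolic composition $x\mapsto(1/x-12)^{-1}-12$. By Lemma~\ref{good}, this composition has $M_1=M_2=\mathrm{Id}$. Since $x=4a-3$, the table
$$a=(\sqrt{37}-3)/4,\qquad b=(9-\sqrt{37})/4$$
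is ergodic in the direction $\pi/4$.
\end{exa}

\section{Ergodicity of the displacement cocycle}\label{ergodic}

\subsection{Generic tables}\label{generic}
The surface $Y_*=Y(1,1,1)$ has three vertical saddle connections and two vertical cylinders of width $1$. The core $c_0$ passes through $B$ and has length $\ka_0=1$. The core $c_1$ passes through $A$ and $C$ and has length $\ka_1=2$. We orient both upward. The horizontal core $c_*$, oriented to the right, crosses $c_j$ exactly $\ka_j$ times.

A {\em frame} of a surface $Y\in\HH$ is an orientation preserving homeomorphism $f:Y_*\to Y$ which takes the upward vertical saddle connections to upward vertical saddle connections, and such that $f(c_*)$ is good. We write $c_0,c_1,c_*$ also for the images of these curves. A framed surface consists of two vertical cylinders. If their widths are $w_0,w_1$, then
$$\xi=w_0c_0^\sharp+w_1c_1^\sharp,$$
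where $c^\sharp$ is the class $\ga\mapsto\ga\cdot c$. When $Y$ is the surface of a table, set
$$x_j=\Phi(c_j^\sharp)/\ka_j\quad(j=0,1),\qquad x_*=\Phi(c_*^\sharp).$$

\begin{defin}
A frame of the surface of a regular table is {\em admissible of type $(m,n)$}, where $m,n\ge1$, if
\begin{itemize}
\item[i)] $|x_0+x_1|<\frac12|x_0-x_1|$ and $|x_*|<\frac18|x_0-x_1|$;
\item[ii)] $\frac32<\eta(c_1)/\eta(c_0)<\frac52$;
\item[iii)] $\chi_1(c_1)=\chi_2(c_1)=1$, and the four lifts of $c_1$ have the displacements $(\pm m,\pm n)$.
\end{itemize}
\end{defin}

By i), the numbers $x_0,x_1$ have opposite signs and $\frac13<|x_0/x_1|<3$. Since $\Phi(\xi)=w_0x_0+2w_1x_1=0$, we get
\begin{equation}\label{widths}
2/3<w_0/w_1<6.
\end{equation}

\begin{lem}\label{start}
For a dense set of tables in $\Omega$ there is an admissible frame in which the lifts of $c_0$ also have nonzero displacement.
\end{lem}
\begin{proof}
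By \eqref{lengths}, $\la_1/\la_2$ is locally a strictly monotone function of $\ell$. Teichm\"uller curves account for countably many values of this ratio. Hence, for a dense set of regular tables, $Y$ is typical and has a dense orbit. It suffices to approximate such a table. Rescaling $Y$, we may assume that $g_{t_k}Y\to Y_*$. Then
$$\xi_k=e^{t_k}f_k^*\xi\to\xi_*,\qquad\eta_k=e^{-t_k}f_k^*\eta\to\eta_*,$$
where $\xi_*,\eta_*$ are the periods of $Y_*$. Let $\Phi_k$ be $\Phi\circ(f_k^*)^{-1}$, normalized to have norm one. Passing to a subsequence, $\Phi_k\to\Phi_\infty\ne0$, and $\Phi_\infty(\xi_*)=\Phi_\infty(\eta_*)=0$.

Use $(\la_1,\la_2,\la_3,u)$ as linear coordinates on $H^1(Y_*,\R)$, so that $\xi_*=(1,1,1,0)$ and $\eta_*=(0,0,0,-1)$. Consider the two lines
\begin{align*}
\xi^0(s)&=(1+s,\ 1-2s,\ 1+s,\ 0),\\
\xi^1(s)&=(1-2s,\ 1+s,\ 1+s,\ 1-2s).
\end{align*}
We have $\xi^\nu(0)=\xi_*-\nu\eta_*$ for $\nu=0,1$. For small $s$, the map $t\mapsto St+u \bmod 3$ fixes $B$ and exchanges $A,C$ on the first line. It fixes $A$ and exchanges $B,C$ on the second. At $s=0$ both surfaces are translation equivalent to $Y_*$. This provides frames along both lines, with $c_*$ the horizontal core and with
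$$\xi^\nu(s)=(1-2s)c_0^\sharp+(1+s)c_1^\sharp.$$
The monodromies of $c_0$ and $c_1$ are
$$
\tau_{e+e'}r_1,\ \ \tau_{e'+r_1e}\quad(\nu=0);\qquad
\tau_{e'}r_2,\ \ \tau_{e+e'+r_1e}\quad(\nu=1).
$$
So the characters are trivial on $c_1$. Taking $e=0$, $e'=(1,1)$ in the gluing rule, we see that neither $E_1$ nor $E_2$ vanishes on a lift of $c_1$, and that one of them does not vanish on a lift of $c_0$.

The direction vectors of the two lines, together with $\xi_*$ and $\eta_*$, span $H^1(Y_*,\R)$. Hence $\Phi_\infty$ is nonconstant on one of the lines $\xi^\nu$, and there are $s_k\to0$ with $\Phi_k(\xi^\nu(s_k))=0$. On the surface with periods $(\xi^\nu(s_k),\eta_k)$ the three saddle connections remain vertical, so this surface is framed. It is joined to $g_{t_k}Y$ by a path, straight in period coordinates, which is close to the arc $Y((1,1,1),u)$, $0\le u\le\nu$.

Apply $g_{-t_k}$ to this path and return to the marking of $Y$. We obtain a straight path from $Y$ to a framed surface with periods $(\xi',\eta)$, where $\Phi(\xi')=0$. Since $\xi^\nu(s_k)=\xi_k-\nu\eta_k+o(1)$, we have
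$$\xi'=\xi-\nu e^{-2t_k}\eta+e^{-t_k}(f_k^*)^{-1}o(1).$$
The bound on the Hodge norm gives $\|(f_k^*)^{-1}\|=O(e^{t_k})$, so $\xi'\to\xi$. By \eqref{chart} we obtain framed tables converging to the given one.

It remains to check admissibility. Condition i) is unchanged when $\Phi$ is rescaled. For $\Phi_\infty$ we have $x_*=0$, because $c_*^\sharp=\pm\eta_*$. We also have $x_0+2x_1=0$ with $x_0\neq0$, so that $|x_0+x_1|=\frac13|x_0-x_1|$. Thus i) holds for large $k$. The ratio in ii) tends to $2$. Condition iii) and the claim on $c_0$ follow from Lemma~\ref{growth}.
\end{proof}

The next lemma is the main step. It lengthens the cylinders while keeping both the direction of the billiard and the displacement.

\begin{lem}\label{step}
A table with an admissible frame of type $(m,n)$ is a limit of tables with admissible frames of the same type, for which $\eta(c_0)\to\infty$.
\end{lem}
\begin{proof}
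Let $f:Y_*\to Y$ be the frame. Choose $\ep=\pm1$ so that $\ep x_*(x_0+x_1)\le0$. Since $x_0,x_1$ have opposite signs, Dirichlet's theorem gives a sequence of pairs of even integers $n_0,n_1\to+\infty$ with
\begin{equation}\label{balance}
n_0\ka_0\Phi(c_0^\sharp)+n_1\ka_1\Phi(c_1^\sharp)\to0.
\end{equation}
All limits below are taken along this sequence. As $\Phi(\xi)=0$, we have $n_0\ka_0/(n_1\ka_1)\to w_0/w_1$.

Let $G$ be the affine map $(x,y)\mapsto(x+6\ep y,y)$ of $Y_*$; it is a double twist along $c_*$. Let $D$ be the homeomorphism of $Y$ which twists $n_j$ times along $c_j$, in the sense for which
$$c_*':=D(c_*)=c_*+\ep(n_0\ka_0c_0+n_1\ka_1c_1)$$
in homology. Set $f'=D\circ f\circ G$. The images under $f'$ of the three cores of $Y_*$ are $c_*'$ and
\begin{equation}\label{newcores}
c_j'=c_j+2\ep\ka_jc_*',\qquad j=0,1.
\end{equation}
We will show that $f'$ is isotopic to an admissible frame of a nearby table.

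\smallskip
{\em The conditions} i)--iii). Since $n_0,n_1$ are even, $c_*'$ is good. Since $D$ fixes $c_1$, the curve $c_1'$ is the image of $c_1$ under a double twist along $c_*'$. By Lemma~\ref{good}, it satisfies iii) with the same $(m,n)$. We have $\ep\eta(c_*')\to+\infty$. So \eqref{newcores} gives $\eta(c_0')\to\infty$ and $\eta(c_1')/\eta(c_0')\to2$, which is ii). By \eqref{balance} and \eqref{newcores},
$$x_*'\to x_*,\qquad x_0'-x_1'=x_0-x_1,\qquad x_0'+x_1'=x_0+x_1+4\ep x_*'.$$
By the choice of $\ep$ we have $|x_0'+x_1'|\le\max(|x_0+x_1|,4|x_*|)+o(1)$. Hence i) eventually holds.

\smallskip
{\em The new table.} Since $x_0',x_1'$ have opposite signs, there are $w_0',w_1'>0$ such that $\xi'=w_0'c_0'^\sharp+w_1'c_1'^\sharp$ satisfies $\Phi(\xi')=0$. By \eqref{newcores}, the rays through $c_0'^\sharp$ and $c_1'^\sharp$ both converge to the ray through $\xi$. We may therefore scale the $w_j'$ so that $\xi'\to\xi$. Let $Y'$ be the surface near $Y$ with periods $(\xi',\eta)$. By \eqref{chart} it comes from a nearby table.

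\smallskip
{\em The vertical foliation of $Y'$.} The three vertical saddle connections of $Y$ cut it into two annuli. Call an oriented measured foliation {\em crossing} if it is transverse to these three loops, and all its leaves cross each annulus from left to right, or all from right to left. A crossing foliation is determined up to isotopy by its cohomology class. Indeed, the values of the class on the three loops give the transverse measures on the boundaries. Its value on a loop running across an annulus, from the cone point to itself, gives the twisting in that annulus.

Take the vertical foliation of $Y_*$, with the widths of its cylinders changed to $w_0',w_1'$. Its image under $f\circ G$ is crossing, since $G$ takes the vertical direction to a transverse one. Twists along $c_0,c_1$ preserve this property. So its image under $f'$ is a crossing foliation with class $\xi'$. In particular, $\xi'$ takes nonzero values of one sign on the three loops.

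These loops persist as saddle connections of $Y'$, and they are thus transverse to its vertical flow. The universal cover of each of the two flat annuli is the region between two periodic graphs over the horizontal axis. Hence the vertical foliation of $Y'$ is crossing too, with class $\xi'$. The two foliations are therefore isotopic, and $f'$ is isotopic to a frame of $Y'$.
\end{proof}

\begin{prop}\label{dense}
The regular tables for which $\tT(a,b)$ is ergodic are dense in $\Omega$.
\end{prop}
\begin{proof}
Let $O$ be a small open set of regular tables. By Lemma~\ref{start} it contains a table $y_1$ with an admissible frame, of some type $(m,n)$. Using Lemma~\ref{step}, choose inductively tables $y_k$ with admissible frames of this type, and closed discs $O_k\subset O$ centered at $y_k$, with $O_{k+1}$ in the interior of $O_k$. We require that $t_k=\log\eta(c_0^{(k)})\to\infty$. We take $O_k$ so small that for $y\in O_k$ the marked surface $g_{t_k}Y(y)$ is within $1/k$ of $g_{t_k}Y(y_k)$. Here $Y(y)$ is the surface of the table $y$, and distances refer to a Riemannian metric lifted from $\HH$. Let $y\in\bigcap_kO_k$.

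On $g_{t_k}Y(y_k)$ the vertical saddle connections have lengths $1$, $1$, and a number between $1/2$ and $3/2$. The area is bounded above and below. By \eqref{widths}, so are the widths of both cylinders. These surfaces therefore lie in a compact subset of $\HH$. Along a subsequence they converge to a surface $Y_\infty$ with two vertical cylinders, and $g_{t_k}Y(y)\to Y_\infty$ as well.

It follows that the vertical flow is ergodic on all connected finite unbranched covers of $Y(y)$. By Lemma~\ref{cyl}, applied to the lifts of the longer cylinder, $(m,n)$ and $(m,-n)$ are quasi-periods. By Lemma~\ref{period} they are periods. They generate a subgroup of finite index in $\Z^2$. So every bounded invariant function on $\tY$ descends to a connected finite cover of $Y(y)$, and is constant.
\end{proof}

\subsection{Self-similar flows}\label{self}
When $\Psi$ acts trivially on $\Lambda$, the next statement is close to results of \cite{CF,HuW}. Theorem~\ref{quad} also requires Jordan blocks.

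\begin{prop}\label{unip}
Let $X$ be a compact translation surface with an affine automorphism $\Psi$ of derivative $\mathrm{diag}(\mu^{-1},\mu)$, $\mu>1$. Let $\Lambda$ be a torsion-free quotient of $H_1(X,\Z)$ on which $\Psi$ induces a unipotent map. Then the vertical flow on the $\Lambda$-cover $\hat X$ is ergodic.
\end{prop}
\begin{proof}
We use induction on the rank of $\Lambda$. For rank zero the claim follows from \cite{Ma}. Otherwise, let $\Lambda_0\neq0$ be the group of vectors fixed by $\Psi$. The group $\Lambda/\Lambda_0$ is torsion-free, so the flow on $X'=\hat X/\Lambda_0$ is ergodic by induction. It suffices to show that $\Lambda_0$ consists of periods.

A {\em return loop} is a closed curve in $X$ which avoids the cone points and consists of a vertical segment followed by a horizontal one. Suppose that a return loop has class $z\in\Lambda_0$. Then for some $T,s$ we have $\vp_T=z\psi_s$ over an open set $U\subset X$. Applying $\Psi^k$, which fixes $z$, we get $\vp_{\mu^kT}=z\psi_{\mu^{-k}s}$ over $\Psi^kU$. So $z$ is a quasi-period, and hence a period.

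Let $\Lambda_1\subset\Lambda_0$ be the group generated by these classes. Take a nonsingular vertical leaf which is dense in $X'$, and lift it to $\hat X/\Lambda_1$. Let $R\subset X'$ be a small rectangle without cone points. Any two passages of the leaf through $R$ determine a return loop with class in $\Lambda_0$, hence in $\Lambda_1$. Therefore all passages of the lifted leaf over $R$ lie in the same lift of $R$. By density, these lifts agree on overlaps. They define a continuous section of the covering $\hat X/\Lambda_1\to X'$ away from the cone points. Since this covering is connected, $\Lambda_1=\Lambda_0$.
\end{proof}

\end{document}
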